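\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LO}{\mathrm{LO}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Unknotted toroidal sets, attractors and their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K99, 37B35; Secondary 03E15, 37E99}
\keywords{Attractor, toroidal set, JSJ decomposition, complete analytic set}

\begin{abstract}
In this paper we treat the realization problem for toroidal sets in $\R^3$ without any knottedness assumption. We show that a toroidal set has the same complement as an attractor of a homeomorphism if and only if either it is an attractor for a flow, or it is unknotted and its sequence of prime patterns is eventually periodic. We also show that the periodic case admits no further Borel criterion. In fact, given any attractor that cannot be realized by a flow, toroidal or not, recognizing the attractors among the compacta with the same complement is as hard as recognizing the countable linear orders that are not well-orders. In particular the attractors of homeomorphisms of $\R^3$ form a complete analytic set.
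\end{abstract}

\maketitle

\section{Introduction}

An attractor of a dynamical system is a compact invariant set which is Lyapunov stable and attracts a whole neighbourhood of itself. The realization problem asks for a topological description of the compacta in a given phase space that are attractors for some dynamical system. Here the phase space is $\R^3$, and the dynamics is given by a homeomorphism or by a continuous flow.

For flows the answer is known. A compactum $K$ is an attractor for a flow precisely when $\Sp\setminus K$ is the interior of a compact $3$--manifold (\cite{GS}, \cite{SG11}); we then call $K$ \emph{collared}. Homeomorphisms have many more attractors, such as the dyadic solenoid and the Whitehead continuum. Several obstructions to being one have been found (\cite{Gu}, \cite{OS}, \cite{SG16}), but no characterization.

Barge and S\'anchez-Gabites proposed toroidal sets as a test case. These are the non-cellular compacta having a neighbourhood basis of solid tori. After obtaining obstructions from the genus \cite{BS1} and the self-index \cite{BS2}, they solved the problem for knotted toroidal sets in \cite{BS3}: such a set is an attractor for a homeomorphism if and only if it is collared. This leaves out the unknotted sets, and with them every toroidal attractor that does not come from a flow. Later work concerns the entropy of attractors (\cite{MS}, \cite{ABS}) and their bifurcations \cite{BS4}. To our knowledge the unknotted case has remained open.

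In Section \ref{sec:toroidal} we deal with arbitrary toroidal sets. Say that two compacta \emph{have the same complement} if their complements in $\Sp$ are homeomorphic. To an unknotted toroidal set which is not collared we associate a sequence of two-component links, its prime patterns, and we call the set \emph{periodic} if this sequence is eventually periodic. Theorems \ref{thm:charact} and \ref{thm:tri} show that there are exactly three possibilities for a toroidal set $K$.
\begin{enumerate}
\item $K$ is collared, and all compacta with the same complement are attractors.
\item $K$ is periodic. Some compacta with the same complement are attractors and some are not, and no Borel condition tells them apart.
\item $K$ is neither, and no compactum with the same complement is an attractor.
\end{enumerate}
Knotted sets are never periodic, so for them this reduces to the theorem of \cite{BS3}. The criteria for flows and for knotted toroidal sets can be checked by asking countably many questions about polyhedral neighbourhoods of $K$, and any criterion of that kind defines a Borel set of compacta. Thus (2) says that no such criterion exists for unknotted toroidal sets.

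The phenomenon in (2) is completely general. In Theorem \ref{thm:general} we show that it occurs for the complement of \emph{every} attractor that is not collared. Hence the attractors of flows are exactly those attractors that can be recognized from their complement, and the attractors of homeomorphisms of $\R^3$ form a complete analytic set. In this sense the general realization problem has a negative answer.

The idea behind this last theorem is the following. Near an attractor $K$ which is not collared there is a loop that cannot be pushed towards $K$ through the complement of $K$. We attach to $K$ a ray that runs along the successive iterates of this loop, and mark the ray with a countable linear order. The complement does not change. If the order is suitably self-similar, the enlarged set is again an attractor. If it is a well-order, every homeomorphism preserving the enlarged set must fix the marks, and an attracting one would then push the loop to the attractor.

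Some of the ingredients have precedents. Prime patterns extend the maximal defining sequences with which Jiang, Wang, Zheng and Zhou classified tame solenoids \cite{JWZZ}, and their uniqueness is close to Budney's analysis of link exteriors \cite{Bu}. We use the Kneser--Haken theorem in the same way as \cite{BS3}. Recording a linear order in the gaps of a closed set is a standard device; Kulikov \cite{Ku} used linear orders in a related way to study wild knots.

Section \ref{sec:background} collects definitions and the results that we quote. Section \ref{sec:toroidal} is devoted to toroidal sets. Section \ref{sec:whiskers} explains how to attach a marked ray to an attractor, and Section \ref{sec:general} applies this to arbitrary attractors. The last two sections do not depend on Section \ref{sec:toroidal}.

\section{Background} \label{sec:background}

\subsection{Attractors} \label{subsec:attractors}

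A \emph{trapping region} for a homeomorphism $f$ of $\R^3$ is a nonempty compact set $P$ with $f(P)\subseteq\inter P$. It determines the attractor $K=\bigcap_{n\geq0}f^n(P)$, whose basin of attraction is $\A=\bigcup_{n\geq0}f^{-n}(P)$, and every attractor arises in this way. The word ``attractor'', used alone, always refers to a homeomorphism of $\R^3$. We extend $f$ to $\Sp$ by fixing $\infty$.

One may take $P$ to be a polyhedral $3$--manifold. The sets $f^n(P)$, $n\in\mathbb Z$, are trapping regions that form a neighbourhood basis of $K$ and whose interiors exhaust $\A$. The map $f$ acts freely and properly discontinuously on $\A\setminus K$, and the quotient is a closed $3$--manifold. Replacing $f$ by a positive power changes neither $K$ nor $\A$.

A compactum $K\subseteq\R^3$ is collared if and only if it has a compact neighbourhood $P$, bounded by a tame surface, with $P\setminus K\cong\partial P\times[0,\infty)$. As recalled above, this is equivalent to being an attractor for a flow (see \cite{SG11} or \cite[Subsection 2.1]{BS3}). By definition it depends only on $\Sp\setminus K$. Cellular sets are collared.

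\subsection{Toroidal sets and patterns} \label{subsec:patterns}

All surfaces and solid tori will be tame, so that piecewise linear theorems apply to them \cite{Mo}. A toroidal set is \emph{unknotted} if it has a neighbourhood basis of unknotted solid tori. Otherwise it is \emph{knotted}, and all its sufficiently small solid torus neighbourhoods are knotted.

For solid tori $T'\subseteq\inter T$, the geometric index $N(T'\subseteq T)$ is the least number of points in which a core of $T'$ meets a meridional disk of $T$. We use the following facts, due to Schubert \cite{Sc}.
\begin{itemize}
\item The index is multiplicative for nested solid tori.
\item It vanishes if and only if $T'$ lies in a ball in $T$, or equivalently, $\partial T$ is compressible in $T\setminus\inter T'$.
\item If it is nonzero and $T$ is knotted, then $T'$ is knotted.
\item If it is $1$ and $T'$ is unknotted, then $T\setminus\inter T'$ is a product.
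\end{itemize}
Since a toroidal set is not cellular, all but finitely many consecutive indices in a nested basis of solid tori are nonzero.

A \emph{pattern} is a pair $(T,T')$ of unknotted solid tori in $\Sp$ with $T'\subseteq\inter T$ and nonzero index. Equivalently, $T\setminus\inter T'$ is the exterior of a nonsplit link with two unknotted components. In particular the complementary solid tori, taken in the opposite order, also form a pattern. A pattern is \emph{trivial} if $T\setminus\inter T'$ is a product; a nontrivial pattern has index at least $2$.

Any solid torus $V$ lying between $T'$ and $T$ splits $(T,T')$ into two patterns $(T,V)$ and $(V,T')$. A nontrivial pattern is \emph{prime} if for every such $V$ one of these two is trivial. By multiplicativity of the index, every nontrivial pattern has a \emph{prime factorization}, that is, a chain $T=T_0\supseteq\dots\supseteq T_m=T'$ in which consecutive terms form prime patterns.

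A pattern is \emph{oriented} by orienting the cores of both solid tori. Two oriented patterns are \emph{equivalent} if some orientation preserving homeomorphism of $\Sp$ carries one onto the other, respecting the orientations of the cores.

Let $K$ be an unknotted toroidal set which is not collared. A nested basis of unknotted solid tori for $K$ must contain infinitely many nontrivial patterns. Passing to a subsequence and factoring, we obtain a \emph{prime basis}: a nested neighbourhood basis $(T_n)$ in which every $(T_n,T_{n+1})$ is a prime pattern. We say that $K$ is \emph{periodic} if for some prime basis there are orientations of the cores and an integer $p\geq1$ such that
\begin{equation} \label{eq:periodic}
(T_n,T_{n+1})\text{ is equivalent to }(T_{n+p},T_{n+p+1})\text{ for all large }n.
\end{equation}
We shall see that the choice of the prime basis is irrelevant. Knotted sets and collared sets are, by convention, not periodic.

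\subsection{Results from $3$--manifold topology} \label{subsec:3mfds}

Besides the loop theorem and Alexander's theorems on spheres and tori in $\Sp$, we need four results.

(A) \emph{Kneser--Haken finiteness} \cite[III.20]{Ja}. In a compact orientable $3$--manifold, any infinite family of disjoint, closed, connected, incompressible surfaces contains two parallel ones.

(B) \emph{The product theorem} \cite[Theorem 10.2]{He}. Let $D\subseteq\R^3$ be a compact connected $3$--manifold with no spheres in its boundary, and let $S$ be a component of $\partial D$. If $\pi_1(S)\to\pi_1(D)$ is an isomorphism, then $D\cong S\times[0,1]$.

(C) \emph{The JSJ decomposition} (\cite{JS}, \cite{Jo}). The exterior $X$ of a nonsplit link contains a finite family $\mathcal J$ of disjoint incompressible tori, not parallel to each other or to $\partial X$, with the following properties. Any finite family of disjoint incompressible tori can be isotoped off $\mathcal J$. If an incompressible torus lies in a piece $\Sigma$ of $X$ cut along $\mathcal J$ and is not parallel to a component of $\partial\Sigma$, then $\Sigma$ is Seifert fibred and the torus can be isotoped to a union of fibres.

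(D) \emph{Twisting the unknot} (Kouno, Motegi and Shibuya \cite{KMS} and Mathieu \cite{Ma}; see also \cite[Theorem 2]{Oz}). If a nonzero number of twists along an unknotted circle turns an unknot into an unknot, then the unknot and the circle form a trivial link, a Hopf link or a $(2,\pm4)$ torus link.

In the three exceptional cases of (D) the geometric index is at most $2$. Also, a homeomorphism between unknotted solid tori differs by a number of twists from one that extends to $\Sp$. We may therefore restate (D) as follows: \emph{if $(C,C_0)$ is a pattern of index at least $3$, then every homeomorphism of $(C,C_0)$ onto a pattern extends to a homeomorphism of $\Sp$.}

\subsection{Linear orders and analytic sets} \label{subsec:orders}

The nonempty compact subsets of $\R^3$ form a Polish space under the Hausdorff metric. The linear orders on $\mathbb N=\{1,2,\ldots\}$ form a closed subset $\LO$ of $\{0,1\}^{\mathbb N\times\mathbb N}$. By a theorem of Lusin and Sierpi\'nski, the orders that are not well-orders form a complete analytic subset of $\LO$, which in particular is not Borel \cite[Theorem 27.12]{Ke}.

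For a countable linear order $L$, let $\omega^L$ be the set of finitely supported functions $L\to\{0,1,2,\ldots\}$, two of which are compared at the largest point where they differ. We write $M+M'$ for the order $M$ followed by $M'$. The next fact is classical.

\begin{lemma} \label{lem:orders}
If $L$ is a well-order, then $\omega^L$ is a well-order at least as long as $L$. Otherwise $\omega^L\cong\omega^L+\omega^L$.
\end{lemma}

\begin{proof}
In the first case $\omega^L$ is the usual ordinal power. In the second, write $L=L_0+L_1$ with $L_0$ well ordered and $L_1$ nonempty and without a first element. Then $\omega^L$ consists of copies of $\omega^{L_0}$ arranged in the order $\omega^{L_1}$. The latter is countable, with a first element and no last one. It is also dense: if $u<v$ differ for the last time at $i$, adding $1$ to $u$ at some $j<i$ gives an element between them. Hence $\omega^{L_1}\cong\mathbb Q\cap[0,1)$, which is isomorphic to the sum of two copies of itself.
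\end{proof}

\section{Unknotted toroidal sets} \label{sec:toroidal}

This section contains two theorems, valid for all toroidal sets. The first identifies the complements of toroidal attractors.

\begin{theorem} \label{thm:charact}
For a toroidal set $K\subseteq\R^3$ the following are equivalent:
\begin{enumerate}
\item $K$ has the same complement as some attractor.
\item $K$ is collared or periodic.
\item There are a homeomorphism $\varphi$ of $\Sp\setminus K$ and a compact set $C\subseteq\Sp\setminus K$ such that $C\subseteq\inter\varphi(C)$ and $\bigcup_{n\geq0}\varphi^n(C)=\Sp\setminus K$.
\end{enumerate}
Moreover, if $K$ is periodic then \eqref{eq:periodic} holds for every prime basis of $K$, for suitable orientations and a suitable $p$.
\end{theorem}

The second says to what extent the complement decides whether the set itself is an attractor.

\begin{theorem} \label{thm:tri}
Let $K\subseteq\R^3$ be a toroidal set, and let $\mathcal F$ be the family of all compacta in $\R^3$ with the same complement as $K$.
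\begin{enumerate}
\item If $K$ is collared, every member of $\mathcal F$ is an attractor for a flow.
\item If $K$ is periodic, every member of $\mathcal F$ is an unknotted toroidal set and none is an attractor for a flow. There is a continuous map $L\mapsto K_L$ from $\LO$ to $\mathcal F$ such that $K_L$ is an attractor if and only if $L$ is not a well-order.
\item If $K$ is neither collared nor periodic, no member of $\mathcal F$ is an attractor.
\end{enumerate}
\end{theorem}

As an illustration, consider the Whitehead pattern and its mirror image. They are prime because they have index $2$, and inequivalent for all orientations because the Whitehead link is chiral. Given a sequence of signs, nest unknotted solid tori using one pattern or the other according to the signs. The intersection is an unknotted toroidal set with the same genus, self-index and \v Cech cohomology as the Whitehead continuum. It is not collared, since it has $\check H^1=0$ (see \cite[Subsection 2.4]{BS3}). By the theorems above it cannot be an attractor unless the signs are eventually periodic.

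The proofs rest on two lemmas.

\begin{lemma} \label{lem:unique}
Any two prime factorizations of a pattern $(T,T')$ have the same length, and some ambient isotopy of $\Sp$ carries one onto the other.
\end{lemma}

\begin{proof}
Let $X=T\setminus\inter T'$, let $\mathcal J$ be the family given by (C), and let $\mathcal J_0$ consist of those of its tori that separate $\partial T$ from $\partial T'$.

Each torus in $\mathcal J_0$ bounds a solid torus in $\Sp$. This solid torus contains $T'$ or $\Sp\setminus\inter T$, with nonzero index by incompressibility, and so it is unknotted. Hence both sides of the torus are unknotted solid tori, and $\mathcal J_0$ determines a chain of nontrivial patterns from $T$ to $T'$.
\smallskip

{\it Claim.} If $V$ lies between $T'$ and $T$ and the patterns $(T,V)$ and $(V,T')$ are nontrivial, then $S=\partial V$ is isotopic in $X$ to a member of $\mathcal J_0$.

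{\it Proof of claim.} The torus $S$ is incompressible in $X$ and not parallel to $\partial X$. If the claim fails, by (C) we may assume that $S$ is a union of fibres of a Seifert fibred piece $\Sigma$ and is not parallel to a component of $\partial\Sigma$. Let $\phi\subseteq S$ be a fibre. Let $\mu,\mu^*\subseteq S$ be meridians of $V$ and of the complementary solid torus $V^*$, so that $|\mu\cdot\mu^*|=1$.

Suppose that $\phi$ is not a meridian of $V$, so that it is not nullhomotopic in $V$. We show that $|\phi\cdot\mu|\geq2$ and that $\phi$ is unknotted. Each component of the closure of $V\setminus\Sigma$ is bounded by a single torus made of fibres. One of these components, $V'$, contains $T'$. Its boundary is $\partial T'$ or belongs to $\mathcal J_0$, so $V'$ is an unknotted solid torus. Any other component $E$ would lie in $X$ and have incompressible boundary. Since $\pi_1(V)$ is cyclic, $\partial E$ would compress in $V$ on the outside of $E$, and so $E$ would lie in a ball in $V$. This is impossible because the fibres on $\partial E$ are not nullhomotopic in $V$. Thus $V=(\Sigma\cap V)\cup V'$.

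For the same reason the fibres on $\partial V'$ are not meridians of $V'$, so the fibration of $\Sigma\cap V$ extends over $V'$. A Seifert fibration of a solid torus has a disk as its base and at most one exceptional fibre. There must be an exceptional fibre in $\Sigma\cap V$, since otherwise $\Sigma\cap V$ would be a product and $S$ would be parallel to $\partial V'$. Hence $|\phi\cdot\mu|\geq2$, and the core of $V'$ is a regular fibre. This core is then isotopic to $\phi$, so $\phi$ is unknotted.

The same argument applies to $V^*$. Now $\phi$ cannot be a meridian of both $V$ and $V^*$; say that it is not a meridian of $V$. Then $|\phi\cdot\mu|\geq2$, so it is not a meridian of $V^*$ either, and $|\phi\cdot\mu^*|\geq2$. Therefore $\phi$ is a nontrivial torus knot, although we saw that it is unknotted. $_{\blacksquare}$
\smallskip

The intermediate tori $\partial T_1,\ldots,\partial T_{m-1}$ of a prime factorization are disjoint and pairwise nonparallel. By (C) and the claim, an ambient isotopy carries them onto members of $\mathcal J_0$. No member of $\mathcal J_0$ is left out, because it would split a prime pattern into two nontrivial ones. So every prime factorization is isotopic to the chain determined by $\mathcal J_0$.
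\end{proof}

\begin{lemma} \label{lem:extend}
Let $K$ be an unknotted toroidal set which is not collared, let $K'\subseteq\R^3$ be compact, and let $\psi:\Sp\setminus K\to\Sp\setminus K'$ be a homeomorphism. Then $K'$ is an unknotted toroidal set, and the restriction of $\psi$ to any compact set extends to a homeomorphism of $\Sp$.
\end{lemma}

\begin{proof}
Take a prime basis $(T_n)$ of $K$ and put $C_n=\Sp\setminus\inter T_n$ and $C'_n=\psi(C_n)$. The $C_n'$ are solid tori which exhaust $\Sp\setminus K'$, and $N(C'_n\subseteq C'_{n+1})\geq2$. If $C'_n$ is knotted and $n\geq1$, its boundary is incompressible in $\Sp\setminus\inter C'_0$. No two of the tori $\partial C_n'$ are parallel there, so by (A) only finitely many $C'_n$ are knotted. Discard them and renumber.

The sets $\Sp\setminus\inter C'_n$ are now unknotted solid tori forming a neighbourhood basis of $K'$. As $K'$ is not collared, it is not cellular, and so it is an unknotted toroidal set. For $n\geq2$ the pattern $(C_n,C_0)$ has index at least $4$ and $\psi$ maps it onto the pattern $(C'_n,C'_0)$. By (D), $\psi|_{C_n}$ extends to a homeomorphism of $\Sp$.
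\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charact}]
(1) $\Rightarrow$ (3). If $K'$ is an attractor for $f$ with trapping region $P$, then $f$ and $\Sp\setminus\inter P$ satisfy (3) for $K'$. Condition (3) depends only on the complement.

(3) $\Rightarrow$ (2). Suppose that $K$ is not collared. After replacing $\varphi$ by a power we may assume that it preserves orientation and that $C=\Sp\setminus\inter T$, where $T$ is a term of a nested basis of solid tori, as small as we wish.

If $K$ is knotted we argue as in \cite{BS3}. For $T$ small, $\partial T$ is incompressible in $\Sp\setminus K$. The tori $\varphi^{-k}(\partial T)$, $k\geq1$, are then disjoint and incompressible in $C$, so two of them are parallel by (A). Hence $\varphi^j(C)\setminus\inter C$ is a product for some $j\geq1$. Iterating $\varphi^j$ shows that $K$ is collared, a contradiction.

So $K$ is unknotted, and we take $T$ from a prime basis. By Lemma \ref{lem:extend}, on each compact set $\varphi$ agrees with an orientation preserving homeomorphism of $\Sp$. In particular $V=\Sp\setminus\inter\varphi(C)$ is an unknotted solid torus neighbourhood of $K$. The pattern $(T,V)$ is nontrivial because $K$ is not collared. Let $T=T_0\supseteq\dots\supseteq T_p=V$ be a prime factorization, and continue it by
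\[
T_{n+p}=\Sp\setminus\inter\varphi(\Sp\setminus\inter T_n).
\]
Orient $T_0,\ldots,T_{p-1}$ arbitrarily, and orient $T_{n+p}$ by the image under $\varphi$ of an oriented longitude on $\partial T_n$. The extensions of $\varphi$ show that $(T_n)$ is a prime basis satisfying \eqref{eq:periodic}.

(2) $\Rightarrow$ (1). A collared set is itself an attractor. Let $K$ be periodic, and renumber the basis so that \eqref{eq:periodic} holds for all $n\geq0$, through homeomorphisms $h_n$ of $\Sp$. Put $C_n=\Sp\setminus\inter T_n$. After modifying $h_0$ in $\inter C_0$ we may assume that it fixes $\infty$.

Both $h_n$ and $h_{n+1}$ send the oriented meridian and longitude of $T_{n+1}$ to those of $T_{n+p+1}$, so they are isotopic on $\partial T_{n+1}$. Modifying $h_{n+1}$ near this torus, successively for each $n$, we make them agree on it. There is then a homeomorphism $\varphi$ of $\Sp\setminus K$ equal to $h_0$ on $C_0$ and to $h_n$ on $T_n\setminus\inter T_{n+1}$. It satisfies $\varphi(C_n)=C_{n+p}$.

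Let $f=h_0$. Since $f(T_0)=T_p\subseteq\inter T_0$, the set $K'=\bigcap_{n\geq0}f^n(T_0)$ is an attractor. Because $f=\varphi$ on $C_0$, the maps $f^n\varphi^{-n}:\varphi^n(C_0)\to f^n(C_0)$ extend one another. Together they give a homeomorphism $\Sp\setminus K\to\Sp\setminus K'$.

It remains to prove the last assertion. Let $(T_n)$ and $(T'_n)$ be prime bases of $K$, the second satisfying \eqref{eq:periodic}. Discarding some of the $T'_n$, we may assume that $(T_0,T'_0)$ is a nontrivial pattern, whose prime factorizations have length $k$, say. Given $m$, for large $n$ the chain $T'_0\supseteq\dots\supseteq T'_m$ occupies the positions $k,\ldots,k+m$ in a prime factorization of $(T_0,T_n)$. By Lemma \ref{lem:unique} it is ambient isotopic to $T_k\supseteq\dots\supseteq T_{k+m}$. The latter tori can thus be oriented so that $(T_{k+i},T_{k+i+1})$ is equivalent to $(T'_i,T'_{i+1})$ for all $i<m$. For each $m$ there are only finitely many choices of orientations, so a diagonal argument gives one choice that works for all $i$. Hence $(T_n)$ satisfies \eqref{eq:periodic}.
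\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Being collared depends only on the complement, which gives (1), and (3) is part of Theorem \ref{thm:charact}. In case (2) no member of $\mathcal F$ is collared, and all are unknotted toroidal sets by Lemma \ref{lem:extend}. By Theorem \ref{thm:charact} some member of $\mathcal F$ is an attractor. Applying Theorem \ref{thm:general} below to it yields the map $L\mapsto K_L$.
\end{proof}

\section{Attaching whiskers to an attractor} \label{sec:whiskers}

Throughout this section $K$ is any attractor, for an orientation preserving homeomorphism $f$, and $\A$ is its basin. Let $\D$ be the closed unit disk in $\mathbb C$ and let $Z=\R\times\D$. A \emph{tube} is an embedding $\Theta:Z\to\A\setminus K$ such that
\[
f(\Theta(t,z))=\Theta(t+1,z).
\]
Its image is closed in $\A\setminus K$. Uniformly in $z$, the point $\Theta(t,z)$ approaches $K$ as $t\to+\infty$ and leaves every compact subset of $\A$ as $t\to-\infty$.

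\begin{lemma} \label{lem:tube}
Let $\alpha$ be a path in $\A\setminus K$ from a point $q$ to $f(q)$. There is a tube with $\Theta(0,0)=q$ such that the path $\Theta(t,0)$, $0\leq t\leq1$, is homotopic to $\alpha$ in $\A\setminus K$ relative to its endpoints.
\end{lemma}

\begin{proof}
The path projects to a loop in the orientable $3$--manifold $(\A\setminus K)/f$. Triangulate this manifold and homotope the loop, keeping its base point fixed, to a simple closed polygon. A regular neighbourhood of the polygon is a solid torus, and its preimage in $\A\setminus K$ is the required tube.
\end{proof}

Fix a tube $\Theta$. For a closed and possibly empty set $F\subseteq[0,\infty)$ define
\[
\Lambda_F=\big([0,\infty)\times\{0\}\big)\cup\big(F\times\tfrac12\D\big),\qquad K_F=K\cup\Theta(\Lambda_F).
\]
Thus the \emph{whisker} $\Lambda_F$ is a ray with a disk threaded on it at each point of $F$. The set $K_F$ is compact.

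\begin{lemma} \label{lem:whisker}
The sets $K_F$ have the following properties.
\begin{enumerate}
\item There is a homeomorphism $\Sp\setminus K_F\to\Sp\setminus K$ which is the identity outside the tube.
\item For every neighbourhood $V$ of $K$ there is a neighbourhood $V'$ of $K_F$ such that every loop in $V'\setminus K$ is freely homotopic in $\A\setminus K$ to a loop in $V$.
\item Suppose that $h(F)=F$ for some increasing homeomorphism $h$ of $[0,\infty)$ with $h(t)=t+1$ for $t\geq1$. Then $K_F$ is an attractor, with basin $\A$, for an orientation preserving homeomorphism $f'$ such that $f'(\Theta(t,0))=\Theta(t/2,0)$ for $-2\leq t\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the maps of $Z$ below preserve $\arg z$, and we write them in the coordinates $(t,r)$, where $r=|z|$.

(1) Let $d(t,r)$ be the minimum of $1/2$ and the distance to $\Lambda_F$, and let $e(t,r)$ be the distance to the ray $\Lambda_\emptyset$. Consider the maps
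\[
(t,r)\longmapsto\left(t,\frac{\int_0^rd(t,u)\,du}{\int_0^1d(t,u)\,du}\right)
\quad\text{and}\quad
(t,r)\longmapsto\left(t+\max\Big\{0,\frac1{e(t,r)}-1\Big\},\,r\right).
\]
The first is a continuous bijection $Z\setminus\Lambda_F\to Z\setminus\Lambda_\emptyset$. The second is a continuous bijection $Z\setminus\Lambda_\emptyset\to Z$, because $e$ is nonincreasing in $t$. Both are the identity where $r=1$ or $t\leq-1$. Since $\Theta([-1,\infty)\times\D)$ is closed in $\Sp\setminus K$, their composition extends by the identity to a continuous bijection $\Sp\setminus K_F\to\Sp\setminus K$. This is a homeomorphism by invariance of domain.

(2) We may assume that $V\subseteq\A$. Choose $\tau\geq0$ with $\Theta([\tau,\infty)\times\D)\subseteq V$ and set
\[
V'=\Big(V\setminus\Theta\big((-\infty,\tau]\times\D\big)\Big)\cup\Theta\big([-1,\infty)\times\tfrac34\D\big).
\]
This is a neighbourhood of $K_F$. The maps $(t,r)\mapsto(t+u\min\{1,4-4r\},r)$, for $0\leq u\leq\tau+1$, extend by the identity to a homotopy of $\A\setminus K$. It starts at the identity, and its final map sends $V'\setminus K$ into $V$.

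(3) The homeomorphism $t\mapsto\max\{h(t),t\}$ satisfies the same hypotheses as $h$, so we may assume that $h(t)\geq t$. Extend $h$ to $\R$ by $h(t)=t/2$ on $[-2,0]$ and $h(t)=t+1$ for $t\leq-2$. Note that $h(t)>t$ for $t<0$.
\smallskip

{\it Claim.} There is a continuous function $b:\R\to[0,1/2]$ with compact support which vanishes on $F$ and satisfies $\sum_{n\geq0}b(h^{-n}(t))=\infty$ for all $t\in[0,\infty)\setminus F$.

{\it Proof of claim.} Let $\delta(t)=\min\{1,\dist(t,F)\}$, with $\delta\equiv1$ if $F$ is empty, and let $A_n=\{t\in[0,1]:\delta(t)\geq1/n\}$. The compact set $h^{-n}(A_n)\subseteq[0,1]$ misses $F$, so $\delta\geq m_n$ on it for some $m_n\in(0,1]$. We may take the $m_n$ strictly decreasing to $0$. Choose a continuous nondecreasing function $\rho:[0,1]\to[0,1/2]$ with $\rho(0)=0$ and $\rho(m_n)=1/(2n)$. Let $b$ be the product of $\rho\circ\delta$ and a cutoff function equal to $1$ on $[0,1]$. If $t\in[0,1]\setminus F$, then $t\in A_n$ for all large $n$, so $b(h^{-n}(t))\geq1/(2n)$ and the series diverges. Every other $t\in[0,\infty)\setminus F$ has a backward iterate in $[0,1]\setminus F$. $_{\blacksquare}$
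\smallskip

Put $\chi(r)=\max\{0,2r-1\}$ and $h_r(t)=(1-\chi(r))h(t)+\chi(r)(t+1)$. Define a homeomorphism $G$ of $Z$ by
\[
G(t,r)=\big(h_{r'}^{-1}(t),\,r'\big),\qquad\text{where } r'=r+b(t)\,r(1-r).
\]
On $\Lambda_F$ it is given by $(h^{-1}(t),r)$, so $G(\Lambda_F)=\Lambda_F$. Also $G(t,r)=(t-1,r)$ if $r=1$ or if $|t|$ is large. Hence there is a homeomorphism $f'$ of $\R^3$ which equals $\Theta G^{-1}\Theta^{-1}$ on the tube and $f$ elsewhere, and it differs from $f$ only on a compact subset $Y$ of the tube. It preserves orientation and acts as stated on $\Theta([-2,0]\times\{0\})$.

Let $(t_n,r_n)=G^n(t_0,r_0)$ be the orbit of a point outside $\Lambda_F$. We check that $t_n\to-\infty$. The $t_n$ are nonincreasing and the $r_n$ are nondecreasing. If they had finite limits $t_\infty$ and $r_\infty$, then $h_{r_\infty}(t_\infty)=t_\infty$, which forces $r_\infty\leq1/2$ and $t_\infty\geq0$. It would follow that $t_0\geq0$, that $r_n\leq1/2$ and that $t_n=h^{-n}(t_0)$ for all $n$. As the initial point is not in $\Lambda_F$, we would have $r_0>0$ and $t_0\notin F$. But then $r_{n+1}-r_n\geq b(t_n)r_0/2$, and the $r_n$ would be unbounded by the claim.

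Finally, take a trapping region $P$ for $f$ so large that it contains $Y\cup K_F$ in its interior. Then $f'(P)=f(P)$ and $(f')^{-n}(P)=f^{-n}(P)$ for $n\geq0$. So $P$ is a trapping region for $f'$ with basin $\A$. Its attractor consists of the points whose backward $f'$--orbit stays in $P$, and it contains the invariant set $K_F$. Any other point of the tube leaves $P$ by the previous paragraph. A point outside $K$ and outside the tube has the same backward orbit for $f'$ as for $f$, so it also leaves $P$. Hence the attractor is $K_F$.
\end{proof}

We now use $F$ to record a linear order $M\in\LO$. For $j\in\mathbb N$ put
\[
a_j=\sum_{i<_Mj}2^{-i},\qquad I_j=(a_j,a_j+2^{-j}),\qquad F(M)=[0,\infty)\setminus\bigcup_{k\geq0}\bigcup_{j\geq1}(k+I_j).
\]
The $I_j$ are disjoint subintervals of $[0,1]$, ordered like $M$ and of total length $1$. So $F(M)$ is closed and nowhere dense, and it contains every integer $k\geq0$. Its \emph{gaps} $k+I_j$ have order type $M+M+\cdots$.

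\begin{lemma} \label{lem:code}
With this notation:
\begin{enumerate}
\item The map $M\mapsto K_{F(M)}$ is continuous.
\item If $M\cong M+M$, then $K_{F(M)}$ is an attractor.
\item The order type of the gaps is a topological invariant of $\Lambda_{F(M)}$. If $M$ is a well-order, every homeomorphism of $\Lambda_{F(M)}$ onto itself fixes the points $(k,0)$, $k=0,1,2,\ldots$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $M$ and $M'$ agree on $\{1,\ldots,n\}$, the endpoints of $I_1,\ldots,I_n$ for the two orders differ by at most $2^{-n}$. These intervals cover $[0,1]$ except for a set of measure $2^{-n}$, so $F(M)$ and $F(M')$ are at Hausdorff distance at most $2^{1-n}$. Continuity follows because $\Theta$ is uniformly continuous on compact sets and $\Theta([\tau,\infty)\times\D)$ is as close to $K$ as we wish when $\tau$ is large.

(2) There is an order isomorphism from the gaps in $[0,1]$ to the gaps in $[0,2]$. Realizing it affinely on each gap gives an increasing bijection between dense subsets, which extends to a homeomorphism $h:[0,1]\to[0,2]$. Setting $h(t)=t+1$ for $t\geq1$, we can apply Lemma \ref{lem:whisker}(3).

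(3) The points of $\Lambda_{F(M)}$ having a neighbourhood homeomorphic to $\R$ are the $(t,0)$ with $t$ in a gap, and their closure is the ray $[0,\infty)\times\{0\}$. A homeomorphism between two such whiskers therefore restricts to a homeomorphism of $[0,\infty)$, necessarily increasing, that matches the gaps. If the gaps are well ordered they have no nontrivial order automorphism. A self-homeomorphism then fixes the endpoints of all the gaps, and these are dense in $F(M)$.
\end{proof}

\section{Beyond toroidal sets} \label{sec:general}

The following theorem makes no assumption on the shape of the attractor, which may be disconnected or separate $\R^3$.

\begin{theorem} \label{thm:general}
Let $K\subseteq\R^3$ be an attractor for a homeomorphism which is not an attractor for a flow. There is a continuous map $L\mapsto K_L$ from $\LO$ to the compact subsets of $\R^3$ such that:
\begin{enumerate}
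\item every $K_L$ contains $K$ and has the same complement as $K$;
\item $K_L$ is an attractor if and only if $L$ is not a well-order.
\end{enumerate}
\end{theorem}

Let $K$ be an attractor with basin $\A$. We say that a loop in $\A\setminus K$ \emph{can be pushed to $K$} if, for every neighbourhood $V$ of $K$, it is freely homotopic in $\A\setminus K$ to a loop in $V$. Nullhomotopic loops have this property, and it is preserved by the dynamics and its inverse. The assumption that $K$ is not collared enters only through the next lemma, whose proof adapts arguments from \cite[Section 5]{BS3}.

\begin{lemma} \label{lem:loop}
Let $K$ be an attractor for $f$ which is not collared. After replacing $f$ by a power, there is an $f$--invariant component $U$ of $\A\setminus K$ containing a loop that cannot be pushed to $K$.
\end{lemma}

\begin{proof}
Each component $U$ of $\A\setminus K$ is noncompact and covers a component of the closed manifold $(\A\setminus K)/f$, so it is invariant under some power of $f$. Hence there are finitely many components, and we may assume that all are invariant. Each $U$ is then an infinite cyclic cover of a closed connected manifold, and so has two ends. If $P$ is a polyhedral trapping region which is a $3$--manifold, the sets $U\cap f^n(P)$ form a neighbourhood basis of one of them, the positive end.

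Fix a line in $U$ running from one end to the other. A closed connected surface in $U$ separates $U$, and it separates the two ends exactly when its intersection number with the line is odd. Some component of $U\cap\partial P$ has this property. Let $S$ be a closed connected surface of least genus with this property. If $S$ had a compressing disk in $U$, one component of the compressed surface would have odd intersection number and smaller genus. By the loop theorem, $\pi_1(S)\to\pi_1(U)$ is therefore injective, and the same holds for every $f^n(S)$.

Let $U^+$ and $U^-$ be the closures in $U$ of the two sides of $S$, where $U^+$ contains the positive end. Passing to a further power we may assume that $f(U^+)\subseteq\inter U^+$. Then $D=U^+\setminus\inter f(U^+)$ is a compact connected manifold bounded by $S$ and $f(S)$, and $U^+=\bigcup_{n\geq0}f^n(D)$.

If $D$ were a product for every $U$, then $K$ would be collared. Choose $U$ for which it is not. Then $S$ is not a sphere, by the Sch\"onflies theorem. By (B), neither $\pi_1(S)$ nor $\pi_1(f(S))$ maps onto $\pi_1(D)$. By the Seifert--van Kampen theorem $\pi_1(D)$ injects into $\pi_1(U^+)$, and $\pi_1(f^{-1}(D))$ injects into $\pi_1(U^-)$. So in the amalgamated product
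\[
\pi_1(U)=\pi_1(U^-)*_{\pi_1(S)}\pi_1(U^+)
\]
we can choose $x\in\pi_1(U^-)$ and $y\in\pi_1(U^+)$ outside $\pi_1(S)$. The element $xy$ is cyclically reduced of length two, so it is not conjugate into $\pi_1(U^+)$ \cite[Section 4.2]{MKS}. Since $U^+\supseteq U\cap f^n(P)$ for large $n$, a loop representing $xy$ cannot be pushed to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $f$ and $U$ be as in Lemma \ref{lem:loop}, with $f$ orientation preserving. We attach two whiskers, one after the other.
\smallskip

{\it The first whisker.} Take a tube $\Theta$ in $U$ and let $\widehat K=K\cup\Theta(\Lambda_\emptyset)$. By Lemma \ref{lem:whisker}(3), with $h(t)=\min\{2t,t+1\}$, this is an attractor with basin $\A$ for an orientation preserving homeomorphism $\hat f$. Let
\[
s=\Theta(0,0),\qquad q_n=\Theta(-2^{1-n},0)\quad(n\geq0),
\]
and let $\sigma_n$ be the segment of the axis of $\Theta$ that goes from $q_n$ to $q_{n+1}$. Then $\hat f(q_n)=q_{n+1}$ and $\hat f(\sigma_n)=\sigma_{n+1}$. The paths $\sigma_n$ miss $\widehat K$ and converge to $s$. The point $s$ has arbitrarily small open neighbourhoods $B\subseteq\A$ such that $B\setminus\widehat K$ is simply connected, namely the images under $\Theta$ of round balls centred at the origin.

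The homeomorphism in Lemma \ref{lem:whisker}(1) sends $\A\setminus\widehat K$ onto $\A\setminus K$ and $U\setminus\widehat K$ onto $U$. It also matches punctured neighbourhoods of $\widehat K$ with those of $K$, since these are the complements of compact sets. Hence $U\setminus\widehat K$ is connected and contains a loop $\gamma$, which we may base at $q_0$, that cannot be pushed to $\widehat K$.
\smallskip

{\it The second whisker.} Apply Lemma \ref{lem:tube} to $\hat f$ and the path $\gamma\cdot\sigma_0$. We obtain a tube $\widehat\Theta$ in $\A\setminus\widehat K$ with $\widehat\Theta(n,0)=q_n$ for $n\geq0$. Let $\alpha_n$ be the path $\widehat\Theta(t,0)$, $n\leq t\leq n+1$. The loop $\lambda_n=\alpha_n\cdot\sigma_n^{-1}$ is homotopic in $\A\setminus\widehat K$ to $\hat f^n(\gamma)$. Therefore
\begin{equation} \label{eq:stuck}
\text{none of the loops $\lambda_n$ can be pushed to $\widehat K$.}
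\end{equation}

Only countably many path components of $\widehat K$ are open in $\widehat K$. By Lemma \ref{lem:code}(3) there is thus a countable ordinal $\beta$ such that none of them is homeomorphic to $\Lambda_{F(M)}$ for a well-order $M$ of length at least $\beta$.

For $L\in\LO$ let $M(L)=\omega^{\beta+L}$. The underlying set of this order does not depend on $L$, so by enumerating it once and for all we regard $M(L)$ as an element of $\LO$. Comparing two of its elements involves finitely many comparisons in $L$, so $M(L)$ depends continuously on $L$. Define
\[
\Lambda=\widehat\Theta\big(\Lambda_{F(M(L))}\big),\qquad K_L=\widehat K\cup\Lambda.
\]
The map $L\mapsto K_L$ is continuous by Lemma \ref{lem:code}(1), and assertion (1) follows by applying Lemma \ref{lem:whisker}(1) twice. If $L$ is not a well-order, then $K_L$ is an attractor by Lemmas \ref{lem:orders} and \ref{lem:code}(2).

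From now on $L$ is a well-order. Then $M(L)$ is a well-order of length at least $\beta$. Suppose, to get a contradiction, that $K_L$ is an attractor for a homeomorphism $g$.
\smallskip

{\it Claim 1.} $\Lambda$ is a path component of $K_L$.

{\it Proof of claim.} The set $\Lambda$ is path connected and open in $K_L$. If the claim fails, there is a path $p:[0,1]\to K_L$ with $p([0,1))\subseteq\Lambda$ and $p(1)\in\widehat K$. Let $t(u)$ be the first coordinate of $\widehat\Theta^{-1}(p(u))$; it tends to $+\infty$ as $u\to1$. When $t$ lies in a gap, the only point of $\Lambda$ with first coordinate $t$ is $\widehat\Theta(t,0)$. Since the gaps are dense, $p([u,1])$ contains $\widehat\Theta(t,0)$ for all $t>t(u)$. Hence $\widehat\Theta(t,0)\to p(1)$ as $t\to+\infty$, and $p(1)=s$ because $q_n\to s$. For large $n$ the loop $\lambda_n$ then lies in a simply connected set $B\setminus\widehat K$, contradicting \eqref{eq:stuck}. $_{\blacksquare}$
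\smallskip

{\it Claim 2.} $g(\widehat K)=\widehat K$, and $g$ fixes $s$ and every $q_n$.

{\it Proof of claim.} By Claim 1, $g(\Lambda)$ is a path component of $K_L$ which is open in $K_L$. If it were not $\Lambda$, it would be an open path component of $\widehat K$ homeomorphic to $\Lambda_{F(M(L))}$, against the choice of $\beta$. So $g(\Lambda)=\Lambda$ and $g(\widehat K)=\widehat K$. By Lemma \ref{lem:code}(3), $g$ fixes the points $q_n=\widehat\Theta(n,0)$, and hence also their limit $s$. $_{\blacksquare}$
\smallskip

Choose a trapping region $P\subseteq\A$ for $g$ that determines $K_L$, and an open neighbourhood $B\subseteq P$ of $s$ with $B\setminus\widehat K$ simply connected. By Claim 2 we can fix $n$ so large that $\sigma_n$ and $g(\sigma_n)$ both lie in $B\setminus\widehat K$. These paths have the same endpoints, so they are homotopic there relative to their endpoints. Applying $g^k$, we see that $g^k(\sigma_n)$ and $g^{k+1}(\sigma_n)$ are homotopic relative to their endpoints in $P\setminus\widehat K\subseteq\A\setminus\widehat K$. Consequently, for every $k\geq0$, the loop $\lambda_n$ is homotopic in $\A\setminus\widehat K$ to
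\[
\alpha_n\cdot g^k(\sigma_n)^{-1}.
\]
This loop lies in $g^k(P)\setminus\widehat K$, because $\alpha_n\subseteq K_L$. The sets $g^k(P)$ form a neighbourhood basis of $K_L$. By Lemma \ref{lem:whisker}(2), applied to $\widehat K$ and $\widehat\Theta$, it follows that $\lambda_n$ can be pushed to $\widehat K$. This contradicts \eqref{eq:stuck} and proves (2).
\end{proof}

We record two consequences. The first characterizes the attractors of flows in terms of discrete dynamics.

\begin{corollary}
A compactum $K\subseteq\R^3$ is an attractor for a flow if and only if every compactum with the same complement is an attractor for a homeomorphism.
\end{corollary}

\begin{proof}
If $K$ is collared, so is every compactum with the same complement. For the converse, $K$ itself is an attractor. If it were not collared, Theorem \ref{thm:general} would give compacta with the same complement that are not attractors.
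\end{proof}

\begin{corollary}
The attractors of homeomorphisms of $\R^3$ form a complete analytic subset of the space of compacta. Moreover, if $K$ is an attractor which is not collared, no Borel set agrees with the set of attractors on the compacta having the same complement as $K$. In particular, no Borel condition characterizes the attractors among the unknotted toroidal sets.
\end{corollary}

\begin{proof}
A compactum $K$ is an attractor for $f$ if and only if there is a finite union $P$ of rational closed cubes such that $f(P)\subseteq\inter P$ and $f^n(P)\to K$ in the Hausdorff metric. This is a Borel condition on $(K,f)$, where $f$ ranges over the Polish group of homeomorphisms of $\R^3$. Projecting, the set of attractors is analytic.

The Whitehead continuum is an attractor which is not collared. By Theorem \ref{thm:general}, the complete analytic set of Subsection \ref{subsec:orders} is a continuous preimage of the set of attractors, which is therefore complete analytic. A Borel set as in the second assertion would have the same preimage under the map $L\mapsto K_L$ associated with $K$, and that preimage is not Borel. For the last assertion take $K$ to be the Whitehead continuum and use Lemma \ref{lem:extend}.
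\end{proof}

\begin{remark}
For every compactum, then, the sets with the same complement are all attractors, or none of them is, or the attractors among them cannot be singled out by a Borel condition. The first case occurs exactly for collared sets. We have an explicit way of distinguishing the other two only for toroidal sets. Condition (3) of Theorem \ref{thm:charact} is necessary for any compactum to have the complement of an attractor, but our proof of its sufficiency relies on (D), and we do not have a substitute for it in higher genus.
\end{remark}

\end{document}
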